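# A sharp duality theorem for universal (co)acting Hopf monoids in braided categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agore, Gordienko and Vercruysse proved that the universal acting Hopf monoid of an $\Omega$-magma is the finite dual of its universal coacting Hopf monoid, provided that the base category is symmetric and three families of canonical morphisms are monic. We prove this duality in braided categories with coequalizers under one weaker condition, and show that in additive categories this condition is also necessary. In particular, the duality holds for Yetter–Drinfeld modules over every Hopf algebra with bijective antipode. A key step is that the finite dual of a Hopf monoid is a Hopf monoid in every pre-rigid braided category with coequalizers. This removes hypotheses of Porst–Street and of Hyland–López Franco–Vasilakopoulou, already for modules over a commutative ring.

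## 1. Introduction

### 1.1. Setting

We follow [AGV]. Throughout, $\mathcal C$ is a braided monoidal category, taken to be strict, with unit $I$ and braiding $c$. It is *pre-rigid*: every object $P$ has a dual $P^*$ and a morphism $\mathrm{ev}_P\colon P^*\otimes P\to I$ inducing bijections $\mathcal C(X,P^*)\cong\mathcal C(X\otimes P,I)$.

The dual of a comonoid is a monoid. A *finite dual* of a monoid $Q$ is a comonoid $Q^\circ$ with a natural bijection $\mathsf{Comon}(P,Q^\circ)\cong\mathsf{Mon}(Q,P^*)$. It comes with a canonical morphism $\varkappa_Q\colon Q^\circ\to Q^*$.

Let $Q$ be a monoid and $P$ a comonoid. For $\rho\colon X\to Y\otimes Q$, $\rho'\colon X'\to Y'\otimes Q$, $\psi\colon P\otimes X\to Y$ and $\psi'\colon P\otimes X'\to Y'$, put
$$\rho\mathbin{\tilde\otimes}\rho'=(1\otimes\mu)(1\otimes c_{Q,Y'}\otimes1)(\rho\otimes\rho'),\qquad 
\psi\mathbin{\tilde\otimes}\psi'=(\psi\otimes\psi')(1\otimes c_{P,X}\otimes1)(\Delta\otimes1).$$
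Write $\rho^{(n)}$ and $\psi^{(n)}$ for the $n$-th powers, with $\rho^{(0)}=u$ and $\psi^{(0)}=\varepsilon$.

An *$\Omega$-magma* is an object $A$ with operations $\omega\colon A^{\otimes s(\omega)}\to A^{\otimes t(\omega)}$ for $\omega\in\Omega$. For $\Omega$-magmas $A,A'$, a *comeasuring* $\rho\colon A\to A'\otimes Q$ and a *measuring* $\psi\colon P\otimes A\to A'$ are defined, respectively, by
$$(\omega\otimes1)\rho^{(s(\omega))}=\rho^{(t(\omega))}\omega,\qquad \omega\psi^{(s(\omega))}=\psi^{(t(\omega))}(1\otimes\omega)\qquad(\omega\in\Omega).\tag{1.1}$$
A *(co)action* of a bimonoid on $A$ is a (co)measuring from $A$ to $A$ that is also a (co)module structure. For any $\rho\colon A\to A'\otimes Q$, put
$$\rho^\vee=(1\otimes\mathrm{ev}_Q)(c_{Q^*,A'}\otimes1)(1\otimes\rho)\colon Q^*\otimes A\to A'.$$

Fix a *tensor epimorphism* $\rho_U\colon A\to A'\otimes U$, that is, a morphism for which $(1\otimes h)\rho_U$ determines $h$. Tensor monomorphisms are defined dually. We call morphisms of the form $(1\otimes h)\rho_U$ or $\rho_U^\vee(f\otimes1)$ *admissible*. A *comodule datum* is the case where $A'=A$, $U$ is a comonoid and $\rho_U$ is a comodule structure.

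Let $\mathcal A$ be the monoid of the initial admissible comeasuring. For a comodule datum, let $\mathcal B$ and $\mathcal H$ be the bimonoid and the Hopf monoid that are initial among those with an admissible coaction. In [AGV] these are $\mathcal A^\square(\rho_U)$, $\mathcal B^\square(\rho_U)$ and $\mathcal H^\square(\rho_U)$. They need not exist.

If $Q$ is one of them and $\rho$ is its universal morphism, we equip $Q^\circ$ with $\rho^\vee(\varkappa_Q\otimes1)$. The three duality statements are:

- **(D1)** $\mathcal A^\circ$ is the terminal comonoid with an admissible measuring.
- **(D2)** $\mathcal B^\circ$ is the terminal bimonoid with an admissible action.
- **(D3)** $\mathcal H^\circ$ is a Hopf monoid, and it is the terminal Hopf monoid with an admissible action.

### 1.2. Previous results

Over a field, the duality goes back to Tambara [Tam], and (D1)–(D3) were proved in [AGV-V]. The most general results I know are Theorems 3.24, 3.32 and 3.35 of [AGV]. They assume that finite duals, $\mathcal A$ and the universal measuring comonoid exist, and they give the following.

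- (D1) holds if the canonical morphisms $\alpha_M\otimes1\colon M\otimes N\to M^{**}\otimes N$ and $\theta_{M,N}\colon M^*\otimes N^*\to(M\otimes N)^*$ are monic for all $M,N$.
- (D2) holds if, in addition, $\mathcal C$ is symmetric.
- (D3) holds if, in addition to all this, $\varkappa_H$ is monic for every Hopf monoid $H$ and the inclusion of Hopf monoids into bimonoids has both adjoints.

As [AGV, Remarks 5.14(4)] explains, these theorems do not apply to general Yetter–Drinfeld categories. There the braiding is not symmetric and $\alpha_M$ need not be monic.

The finite dual adjunction for bimonoids is known in the braided setting [GV, Theorem 2.7], [AGM]. For antipodes, the general results concern symmetric categories. Porst and Street show that $H^\circ$ is Hopf if $\varkappa_H$ is monic [PS, Proposition 31], and they describe this assumption as needed. Hyland, López Franco and Vasilakopoulou show it, in locally presentable closed categories, if $H$ is cocommutative or the fundamental theorem of comodules holds [HLV].

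### 1.3. New results

**Theorem A.** *Suppose that $\mathcal C$ has coequalizers. If $H$ is a Hopf monoid whose finite dual exists, then $H^\circ$ is a Hopf monoid.*

Call an object $M$ **separated** if, for all $X$ and $P$, the map
$$\mathcal C(X,M\otimes P^*)\to\mathcal C(X\otimes P,M),\qquad \sigma\mapsto(1\otimes\mathrm{ev}_P)(\sigma\otimes1)$$
is injective. If $\mathcal C$ is closed, this says that $M\otimes P^*\to[P,M]$ is monic for every $P$. This cancellation property is the conclusion of [AGV, Lemma 3.7], so the hypotheses on $\alpha$ and $\theta$ above imply that every object is separated.

**Theorem B.** *Suppose that $\mathcal C$ has finite duals, that $\mathcal A$ exists, and that $A'$ and the powers $A'^{\otimes t(\omega)}$, $\omega\in\Omega$, are separated.*

1. *(D1) holds.*
2. *For a comodule datum, (D2) holds.*
3. *For a comodule datum such that $\mathcal H$ exists, (D3) holds if $\mathcal C$ has coequalizers. It also holds if $\varkappa_H$ is monic for all Hopf monoids $H$.*

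Theorem B contains the three theorems of [AGV]. Symmetry is not assumed, and the existence of the universal acting objects is part of the conclusion. Part 1 is the argument of [AGV] run under the weaker hypothesis. The main new content is in parts 2 and 3.

To state the converse, we use the following existence condition.

**(E)** $\mathcal C$ has coequalizers and finite duals, and $\mathcal A$ and $\mathcal H$ exist for every comodule datum.

**Theorem C.** *Let $\mathcal C$ be additive, with countable coproducts preserved by $\otimes$ in each variable, and assume (E). The following are equivalent:*

1. *every object of $\mathcal C$ is separated;*
2. *(D1) holds for every comodule datum;*
3. *(D2) holds for every comodule datum;*
4. *(D3) holds for every comodule datum.*

*There is a symmetric closed category satisfying the hypotheses in which all four fail.*

**Corollary D.** *The universal objects exist and (D1)–(D3) hold in each of the following cases:*

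1. *every comodule datum in ${}^L_L\mathcal{YD}$, where $L$ is any Hopf algebra over a field with bijective antipode;*
2. *every comodule datum in the category of modules over a quasitriangular Hopf algebra, or of comodules over a coquasitriangular Hopf algebra, over a field;*
3. *every comodule datum with $A$ projective in the category of modules over any commutative ring.*

### 1.4. Existence results used

We use standard facts about braided categories and Hopf monoids in them [JS], [Maj], together with the following results, all valid in the braided setting.

**(F1)** For a comodule datum, if $\mathcal A$ exists, then it is a bimonoid, its universal comeasuring is a coaction, and $\mathcal B=\mathcal A$ [AGV-L, Theorem 4.35].

**(F2)** Condition (E) holds if $\mathcal C$ satisfies the completeness, exactness and freeness conditions called Properties 1–10 and 5a in [AGV, §2.5], and their duals. See [AGV, Remark 3.21] and [AGV-L, Theorems 4.6, 4.24, 4.42].

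**(F3)** The categories in Corollary D(1) and D(2) satisfy these properties and their duals. In each of them $P^*$ is a subspace of the linear dual of $P$, with the usual evaluation [AGV, §5, Theorems 5.13, 5.18, 5.21].

## 2. A calculus of pairings

A *pairing* is a morphism $e\colon P\otimes Q\to I$. We write $e[f,g]=e\circ(f\otimes g)$. Given a second pairing $d\colon P'\otimes Q'\to I$, define
$$e\boxtimes d=(e\otimes d)(1\otimes c_{P',Q}\otimes1)\colon(P\otimes P')\otimes(Q\otimes Q')\to I.$$
Naturality of $c$ gives $e[f,g]\boxtimes d[f',g']=(e\boxtimes d)[f\otimes f',g\otimes g']$.

For an object $Y$, put
$$e^Y=(1_Y\otimes e)(c_{P,Y}\otimes1_Q)\colon P\otimes Y\otimes Q\to Y.$$
This is natural in $Y$, and $e^I=e$.

**Lemma 2.1.** *The following identities hold:*
$$e^{Y\otimes Z}=(1_Y\otimes e^Z)(c_{P,Y}\otimes1),\tag{2.1}$$
$$e^{Y\otimes Z}(1_{P\otimes Y}\otimes c_{Q,Z})=e^Y\otimes1_Z,\tag{2.2}$$
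$$(e\boxtimes d)^Y=e^Y(1_P\otimes d^{Y\otimes Q}),\tag{2.3}$$
$$(e\boxtimes d)[1,c_{Q',Q}]=(d\boxtimes e)[c_{P,P'},1].\tag{2.4}$$

*Proof.* Identity (2.1) is a hexagon axiom.

For $Y=I$, the left side of (2.2) is $(1_Z\otimes e)c_{P\otimes Q,Z}$, which equals $e\otimes1_Z$ by naturality. The general case follows from this and (2.1).

By the hexagon axioms, both sides of (2.3) equal
$$(1_Y\otimes e\otimes d)(c_{P,Y}\otimes1)(1_P\otimes c_{P',Y\otimes Q}\otimes1_{Q'}).$$

By (2.3) and (2.2), the left side of (2.4) is $e(1_P\otimes d\otimes1_Q)$. The right side is $(d\otimes e)(c_{P,P'\otimes Q'}\otimes1_Q)$, which is the same morphism by naturality. ∎

Pairings form a category $\mathcal P$, as in the Chu construction. A morphism $e\to d$ is a pair $(f\colon P\to P',\ g\colon Q'\to Q)$ with $d[f,1]=e[1,g]$.

By (2.3), $\boxtimes$ is associative, and its unit is the pairing $1_I$. By (2.4), the pair $(c_{P,P'},c_{Q',Q})$ is an isomorphism $e\boxtimes d\to d\boxtimes e$. Naturality and the hexagon axioms hold in each component. Hence **$\mathcal P$ is a braided monoidal category**.

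If $P$ is a comonoid and $Q$ a monoid, call $e$ *right multiplicative* if
$$e[1,\mu]=(e\boxtimes e)[\Delta,1],\qquad e[1,u]=\varepsilon.$$
If $P$ is a monoid and $Q$ a comonoid, call $e$ *left multiplicative* if
$$e[\mu,1]=(e\boxtimes e)[1,\Delta],\qquad e[u,1]=\varepsilon.$$
For bimonoids $K,B$, let $\mathrm{Pair}(K,B)$ be the set of pairings $K\otimes B\to I$ with both properties.

Right multiplicative pairings are exactly the comonoids in $\mathcal P$. In a braided category the tensor product of two comonoids is a comonoid. So if $e$ and $d$ are right multiplicative, then so is $e\boxtimes d$, for the usual comonoid $P\otimes P'$ and monoid $Q\otimes Q'$. Also, $e[f,g]$ is right multiplicative whenever $e$ is, $f$ is a comonoid morphism and $g$ is a monoid morphism.

For $\rho\colon X\to Y\otimes Q$, define the *contraction*
$$e\triangleright\rho=e^Y(1_P\otimes\rho)\colon P\otimes X\to Y.$$
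It is natural in $X$ and $Y$, and
$$e[f,g]\triangleright\rho=\bigl(e\triangleright((1\otimes g)\rho)\bigr)(f\otimes1).\tag{2.5}$$
Note that $\rho^\vee=\mathrm{ev}_Q\triangleright\rho$.

**Lemma 2.2.**

(a) *For $\sigma'\colon X\to Y\otimes Q'$ and $\sigma\colon Y\to Z\otimes Q$,*
$$(e\boxtimes d)\triangleright\bigl((\sigma\otimes1)\sigma'\bigr)=(e\triangleright\sigma)\bigl(1_P\otimes(d\triangleright\sigma')\bigr).$$

(b) *If $e$ is right multiplicative, then $e\triangleright\rho^{(n)}=(e\triangleright\rho)^{(n)}$ for all $n\ge0$.*

*Proof.* (a) Use (2.3) and the naturality identity $d^{Z\otimes Q}(1\otimes\sigma\otimes1)=\sigma d^Y$.

(b) For $n=0$ this is $e[1,u]=\varepsilon$. It remains to show that contraction with $e$ preserves $\tilde\otimes$. Take $\rho\colon X\to Y\otimes Q$ and $\rho'\colon X'\to Y'\otimes Q$, and put
$$\sigma=(1_Y\otimes c_{Q,Y'})(\rho\otimes1_{Y'}),\qquad\sigma'=1_X\otimes\rho'.$$
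Then $\rho\mathbin{\tilde\otimes}\rho'=(1\otimes\mu)(\sigma\otimes1)\sigma'$. By (2.2) and (2.1),
$$e\triangleright\sigma=(e\triangleright\rho)\otimes1_{Y'},\qquad e\triangleright\sigma'=\bigl(1_X\otimes(e\triangleright\rho')\bigr)(c_{P,X}\otimes1).$$
Now (2.5), right multiplicativity and (a) give
$$e\triangleright(\rho\mathbin{\tilde\otimes}\rho')=(e\triangleright\sigma)\bigl(1\otimes(e\triangleright\sigma')\bigr)(\Delta\otimes1)=(e\triangleright\rho)\mathbin{\tilde\otimes}(e\triangleright\rho').\qquad∎$$

## 3. Finite duals of Hopf monoids

Put $\tau_P=\mathrm{ev}_P\,c_{P,P^*}\colon P\otimes P^*\to I$. Every pairing $P\otimes Q\to I$ equals $\tau_P[1,g]$ for a unique $g\colon Q\to P^*$.

For a comonoid $P$, the monoid structure of $P^*$ is the one that makes $\tau_P$ right multiplicative; this agrees with the convention of [AGV] by its Lemma 3.11. For $e=\tau_P[1,g]$ we then have
$$e[1,\mu]=\tau_P[1,g\mu],\qquad(e\boxtimes e)[\Delta,1]=\tau_P[1,\mu(g\otimes g)],$$
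and similarly for units. So $g$ is a monoid morphism if and only if $e$ is right multiplicative.

A finite dual of $Q$ is therefore a comonoid $Q^\circ$ with a *universal* right multiplicative pairing $\pi_Q\colon Q^\circ\otimes Q\to I$. This means that every right multiplicative pairing $P\otimes Q\to I$ equals $\pi_Q[f,1]$ for a unique comonoid morphism $f\colon P\to Q^\circ$. We say that $f$ *classifies* the pairing.

The morphism $\varkappa_Q$ is characterized by $\pi_Q=\mathrm{ev}_Q[\varkappa_Q,1]$. Hence
$$\rho^\vee(\varkappa_Q\otimes1)=\pi_Q\triangleright\rho.\tag{3.1}$$

The next statement is a form of [GV, Theorem 2.7]. We prove it to fix the braiding conventions.

**Proposition 3.1.** *Let $B$ be a bimonoid with a finite dual. Then $B^\circ$ is a bimonoid, and for every bimonoid $K$ the map $f\mapsto\pi_B[f,1]$ is a bijection $\mathsf{Bimon}(K,B^\circ)\to\mathrm{Pair}(K,B)$.*

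*Proof.* Write $\pi=\pi_B$. The pairings $(\pi\boxtimes\pi)[1,\Delta_B]$ and $\varepsilon_B\colon I\otimes B\to I$ are right multiplicative. Let $\mu\colon B^\circ\otimes B^\circ\to B^\circ$ and $u\colon I\to B^\circ$ be the comonoid morphisms that classify them.

Both $\mu(\mu\otimes1)$ and $\mu(1\otimes\mu)$ classify $(\pi\boxtimes\pi\boxtimes\pi)[1,(\Delta_B\otimes1)\Delta_B]$. Both $\mu(u\otimes1)$ and $\mu(1\otimes u)$ classify $\pi$. So $B^\circ$ is a bimonoid.

Let a comonoid morphism $f\colon K\to B^\circ$ classify $e$. Then $f\mu_K$ and $\mu(f\otimes f)$ are comonoid morphisms classifying $e[\mu_K,1]$ and $(e\boxtimes e)[1,\Delta_B]$. Likewise $fu_K$ and $u$ classify $e[u_K,1]$ and $\varepsilon_B$. So $f$ is a monoid morphism exactly when $e$ is left multiplicative. ∎

The antipode axiom cannot be checked in this way, because convolution products need not be comonoid morphisms. We will instead force the axiom in a quotient, and then use universality to show that the quotient map is split monic. The following computation is the braided form of the one in Takeuchi's construction of free Hopf algebras [Tak].

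**Lemma 3.2.** *Let $F$ be a bimonoid, and let $T\colon F\to F$ satisfy $\Delta T=(T\otimes T)c\Delta$. Let $a$ be either $\mu(T\otimes1)\Delta$ or $\mu(1\otimes T)\Delta$. If a morphism $q\colon F\to D$ satisfies $qa=qu\varepsilon$, then*
$$(q\otimes q)\Delta a=(q\otimes q)\Delta u\varepsilon.$$

*Proof.* Write $\Delta_n\colon F\to F^{\otimes n}$ for the iterated comultiplication. For $a=\mu(T\otimes1)\Delta$, the bimonoid axiom, a hexagon axiom and naturality give
$$\begin{aligned}\Delta a&=(\mu\otimes\mu)(c_{F,F\otimes F}\otimes1)(T\otimes T\otimes1\otimes1)\Delta_4\\&=(1\otimes\mu)(c\otimes1)(T\otimes a\otimes1)\Delta_3.\end{aligned}$$
Apply $q\otimes1$, move $q$ through $c$, and use $qa=qu\varepsilon$. This gives $(q\otimes1)\Delta a=qu\otimes a$. Applying $1\otimes q$ then gives $(qu\otimes qu)\varepsilon$, as required.

For $a=\mu(1\otimes T)\Delta$ we have
$$\begin{aligned}\Delta a&=(\mu\otimes\mu)(1\otimes c_{F\otimes F,F})(1\otimes1\otimes T\otimes T)\Delta_4\\&=(\mu\otimes1)(1\otimes c)(1\otimes a\otimes T)\Delta_3.\end{aligned}$$
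So $(1\otimes q)\Delta a=a\otimes qu$, and we finish by applying $q\otimes1$. ∎

**Proof of Theorem A.** Put $F=H^\circ$ and $\pi=\pi_H$. The antipode $S$ of $H$ satisfies $S\mu_H=\mu_Hc(S\otimes S)$ and $Su_H=u_H$. By (2.4),
$$\pi[1,S\mu_H]=(\pi\boxtimes\pi)[\Delta,c(S\otimes S)]=(\pi\boxtimes\pi)[c\Delta,S\otimes S].$$
Thus $\pi[1,S]$ is right multiplicative for the comonoid $(F,c\Delta,\varepsilon)$. It is classified by a morphism $T\colon F\to F$ satisfying
$$\pi[T,1]=\pi[1,S],\qquad\Delta T=(T\otimes T)c\Delta,\qquad\varepsilon T=\varepsilon.$$

Let $a=\mu(T\otimes1)\Delta$. Since $\pi$ is both left and right multiplicative,
$$\pi[a,1]=(\pi\boxtimes\pi)[\Delta,(S\otimes1)\Delta_H]=\pi[1,\mu_H(S\otimes1)\Delta_H]=\varepsilon\otimes\varepsilon_H=\pi[u\varepsilon,1].\tag{3.2}$$

Let $q\colon F\to D$ be the coequalizer of $a$ and $u\varepsilon$ in $\mathcal C$. By Lemma 3.2 and $\varepsilon a=\varepsilon$, there are morphisms $\Delta_D$ and $\varepsilon_D$ with
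$$\Delta_Dq=(q\otimes q)\Delta,\qquad\varepsilon_Dq=\varepsilon.$$
The comonoid axioms for $D$ hold after precomposition with the epimorphism $q$. So $D$ is a comonoid and $q$ is a comonoid morphism.

For every $Y$, the functor $\mathcal C(-\otimes Y,I)$ is representable, so it takes coequalizers to equalizers. By (3.2), there is a pairing $\bar\pi\colon D\otimes H\to I$ with $\bar\pi[q,1]=\pi$. It satisfies
$$(\bar\pi\boxtimes\bar\pi)[\Delta_Dq,1]=(\pi\boxtimes\pi)[\Delta,1]=\bar\pi[q,\mu_H],\qquad\bar\pi[q,u_H]=\varepsilon_Dq.$$
Representability allows us to cancel $q$, so $\bar\pi$ is right multiplicative.

Let $r\colon D\to F$ classify $\bar\pi$. Then the comonoid morphism $rq$ classifies $\pi$, so $rq=1_F$. Consequently
$$a=rqa=rqu\varepsilon=u\varepsilon.$$
The same argument applies to $a=\mu(1\otimes T)\Delta$. So $T$ is an antipode. ∎

If $\varkappa_H$ is monic, coequalizers are not needed, since (3.2) says that $\varkappa_Ha=\varkappa_Hu\varepsilon$.

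Without symmetry, the two variables of a pairing play different roles. We therefore also need a dual on the other side.

**Proposition 3.3.** *Suppose that every Hopf monoid in $\mathcal C$ has a finite dual and that this dual is Hopf. Then for every Hopf monoid $K$, the functor $\mathrm{Pair}(K,-)$ on bimonoids is represented by a Hopf monoid ${}^\circ K$:*
$$\mathsf{Bimon}(B,{}^\circ K)\cong\mathrm{Pair}(K,B)\quad\text{naturally in }B.$$

*Proof.* By Proposition 3.1, $\mathcal C$ has the following property, which is invariant under braided monoidal equivalence.

$(*)$ For every Hopf monoid $K$, the functor $\mathrm{Pair}(-,K)$ on bimonoids is represented by a Hopf monoid.

Let $\mathcal C^r$ be $\mathcal C$ with $X\otimes^rY=Y\otimes X$ and $c^r_{X,Y}=c_{Y,X}$. The identity functor, with monoidal structure $c_{X,Y}\colon X\otimes Y\to X\otimes^rY$, is a braided monoidal equivalence $\mathcal C^r\to\mathcal C$. Indeed, its associativity condition is the braid relation, and both sides of its braiding condition are $c_{Y,X}c_{X,Y}$. So $\mathcal C^r$ satisfies $(*)$.

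The bimonoids and Hopf monoids of $\mathcal C^r$ are those of $\mathcal C$, with the same structure morphisms. A pairing $e\colon B\otimes^rK\to I$ is a pairing $K\otimes B\to I$ in $\mathcal C$, and
$$e\boxtimes^re=(e\otimes e)(1\otimes c_{K,B}\otimes1)=e\boxtimes e.$$
Thus left and right multiplicativity are interchanged, and $\mathrm{Pair}_{\mathcal C^r}(B,K)=\mathrm{Pair}_{\mathcal C}(K,B)$. Property $(*)$ for $\mathcal C^r$ is now the assertion. ∎

**Remark 3.4.** For Hopf monoids $H,K$ we obtain $\mathsf{Hopf}(K,H^\circ)\cong\mathsf{Hopf}(H,{}^\circ K)$, and ${}^\circ K\cong K^\circ$ if $\mathcal C$ is symmetric. Finite duals exist for modules over every commutative ring $R$ [PS]. So this dual adjunction exists on Hopf $R$-algebras for every $R$. In [PS] it is obtained for $R$ noetherian and absolutely flat.

**Remark 3.5.** Let $\mathcal C$ be symmetric closed with coequalizers, and let $Z$ be a commutative monoid. Pairings with values in $Z$ form a symmetric monoidal category, with product $\mu_Z(e\otimes d)(1\otimes c\otimes1)$ and unit $u_Z$. The functors $\mathcal C(-\otimes Y,Z)$ are representable. The proofs of Proposition 3.1 and Theorem A use nothing else about pairings. Hence the universal measuring comonoid $P(H,Z)$ of [HLV], whenever it exists, is Hopf for every Hopf monoid $H$.

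## 4. Proof of Theorem B

Let $\rho\colon A\to A'\otimes\mathcal A$ be the universal comeasuring.

**Proposition 4.1.** *For every comonoid $P$, the map $e\mapsto e\triangleright\rho$ is a bijection from right multiplicative pairings $P\otimes\mathcal A\to I$ to admissible measurings $P\otimes A\to A'$.*

*Proof.* For $\sigma\colon X\to M\otimes P^*$, a hexagon axiom and naturality give
$$\tau_P\triangleright\sigma=(1\otimes\mathrm{ev}_P)(\sigma\otimes1)c_{P,X}.\tag{4.1}$$
So $M$ is separated exactly when all the maps $\sigma\mapsto\tau_P\triangleright\sigma$ are injective.

By (2.5) and pre-rigidity, the admissible morphisms $P\otimes A\to A'$ are the contractions $d\triangleright\rho_U$, where $d\colon P\otimes U\to I$ is any pairing. Writing $d=\tau_P[1,h]$, we have
$$d\triangleright\rho_U=\tau_P\triangleright\bigl((1\otimes h)\rho_U\bigr).\tag{4.2}$$
Since $A'$ is separated, $\sigma\mapsto\tau_P\triangleright\sigma$ is a bijection from admissible morphisms $A\to A'\otimes P^*$ to admissible morphisms $P\otimes A\to A'$.

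By Lemma 2.2(b) and naturality, contraction with $\tau_P$ takes the two sides of the first equation in (1.1), for $\sigma$, to the two sides of the second equation, for $\tau_P\triangleright\sigma$. Since each $A'^{\otimes t(\omega)}$ is separated, $\sigma$ is a comeasuring if and only if $\tau_P\triangleright\sigma$ is a measuring.

Finally, admissible comeasurings $\sigma=(1\otimes g)\rho$ correspond bijectively to monoid morphisms $g\colon\mathcal A\to P^*$. These correspond bijectively to right multiplicative pairings $e=\tau_P[1,g]$, and $\tau_P\triangleright\sigma=e\triangleright\rho$. ∎

**Part 1.** By Proposition 4.1, the map
$$f\mapsto\pi_{\mathcal A}[f,1]\triangleright\rho=(\pi_{\mathcal A}\triangleright\rho)(f\otimes1)$$
is a bijection from comonoid morphisms $P\to\mathcal A^\circ$ to admissible measurings by $P$. By (3.1), this is (D1).

**Part 2.** By (F1), $\mathcal B=\mathcal A$ and $\rho$ is a coaction. Let $K$ be a bimonoid, let $e\colon K\otimes\mathcal B\to I$ be right multiplicative, and put $\psi=e\triangleright\rho$.

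Since $\mu_K$ is a comonoid morphism and $\Delta_{\mathcal B}$ is a monoid morphism, both $e[\mu_K,1]$ and $(e\boxtimes e)[1,\Delta_{\mathcal B}]$ are right multiplicative pairings of $K\otimes K$ with $\mathcal B$. By (2.5), coassociativity of $\rho$ and Lemma 2.2(a),
$$e[\mu_K,1]\triangleright\rho=\psi(\mu_K\otimes1),\qquad(e\boxtimes e)[1,\Delta_{\mathcal B}]\triangleright\rho=\psi(1\otimes\psi).$$
Likewise $e[u_K,1]$ and $\varepsilon_{\mathcal B}$ are right multiplicative pairings of $I$ with $\mathcal B$. Their contractions with $\rho$ are $\psi(u_K\otimes1)$ and $1_A$.

Apply the injectivity in Proposition 4.1 to $P=K\otimes K$ and to $P=I$. It shows that $\psi$ is a module structure if and only if $e$ is left multiplicative. Hence
$$\mathrm{Pair}(K,\mathcal B)\to\{\text{admissible actions of }K\},\qquad e\mapsto e\triangleright\rho,\tag{4.3}$$
is a bijection. Together with Proposition 3.1 and (3.1), this is (D2).

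**Part 3.** Under either hypothesis, finite duals of Hopf monoids are Hopf, by Theorem A or the observation following its proof. In particular, $\mathcal H^\circ$ is Hopf and Proposition 3.3 applies.

Write the universal Hopf coaction as $\rho_{\mathcal H}=(1\otimes p)\rho$, where $p\colon\mathcal B\to\mathcal H$ is a bimonoid morphism. For every Hopf monoid $L$, precomposition with $p$ is a bijection $\mathsf{Bimon}(\mathcal H,L)\to\mathsf{Bimon}(\mathcal B,L)$, because both sets classify the admissible coactions of $L$.

Let $K$ be a Hopf monoid and take $L={}^\circ K$. Then $e\mapsto e[1,p]$ is a bijection $\mathrm{Pair}(K,\mathcal H)\to\mathrm{Pair}(K,\mathcal B)$. With Proposition 3.1 and (4.3), we obtain bijections
$$\mathsf{Hopf}(K,\mathcal H^\circ)\to\mathrm{Pair}(K,\mathcal H)\to\mathrm{Pair}(K,\mathcal B)\to\{\text{admissible actions of }K\}.$$
Their composite sends $f$ to
$$\pi_{\mathcal H}[f,p]\triangleright\rho=\rho_{\mathcal H}^\vee(\varkappa_{\mathcal H}\otimes1)(f\otimes1).$$
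This is (D3). ∎

**Remark 4.2 (comparison of definitions).** By (4.2), $d\triangleright\rho_U$ determines $d$ when $A'$ is separated. So $\rho_U^\vee$ is a tensor monomorphism, as the definitions in [AGV] require.

For a comodule datum, give $U^*$ the monoid structure that makes $\mathrm{ev}_U$ *left* multiplicative. By Lemma 2.2(a), $\rho_U^\vee$ is then a module structure. This product agrees with the one of Section 3 when $\mathcal C$ is symmetric. For admissible coactions and actions, the factorizations $h$ and $f$ are automatically comonoid and monoid morphisms, by cancelling $\rho_U$ and $\rho_U^\vee$. So our universal objects are those of [AGV].

**Remark 4.3 (the cosupport formulation).** Theorems 4.28 and 4.31 of [AGV] state (D2) and (D3) in closed categories, in terms of a submonoid $V\subseteq[A,A]$. They too remain true with "braided" in place of "symmetric", and without the hypothesis on $\varkappa$.

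Indeed, their other hypotheses provide coequalizers and make all objects separated. The proof of [AGV, Theorem 4.25] identifies the (co)measurings selected by $V$ with the admissible ones for a tensor epimorphism. Theorems 4.21 and 4.23 there give $\mathcal B=\mathcal A$ and $\mathcal H$. These three results are stated for braided categories. Our proof used the comonoid structure of $U$ only through (F1), so it applies.

## 5. Proof of Theorem C

By Theorem B, condition 1 implies the other three. The converse implications follow from the next proposition, which does not use (E).

**Proposition 5.1.** *Let $\mathcal C$ be additive, with countable coproducts preserved by $\otimes$, and suppose that some object is not separated. Then there is a comodule datum, with $\Omega$ consisting of one unary operation, such that:*

- *$\rho_U^\vee$ is a tensor monomorphism;*
- *some admissible action of a Hopf monoid is not of the form $\sigma^\vee(f\otimes1)$ for any admissible comeasuring $\sigma$ and any morphism $f$.*

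*Proof.* By additivity and (4.1), there is a nonzero morphism $x\colon X\to M\otimes P^*$ with $\tau_P\triangleright x=0$. Put $W=P^*$.

*The datum.* Let $U=I\oplus W$, with inclusions $i_0,i_1$. Make it a comonoid by
$$\Delta i_0=i_0\otimes i_0,\quad\Delta i_1=i_1\otimes i_0+i_0\otimes i_1,\quad\varepsilon i_0=1,\quad\varepsilon i_1=0.$$
Let
$$A=I\oplus W\oplus X\oplus M,$$
and let the operation $\omega\colon A\to A$ be the projection onto the summand $M$.

Let $\delta\colon A\to A\otimes W$ have the components $1_W\colon W\to I\otimes W$ and $x\colon X\to M\otimes W$, all other components being zero. Then $(\delta\otimes1)\delta=0$, so
$$\rho_U=1_A\otimes i_0+(1_A\otimes i_1)\delta$$
is a comodule structure.

The component of $\rho_U$ from $I\oplus W=U$ to $I\otimes U$ is the identity of $U$. Hence $(1\otimes h)\rho_U$ determines $h$, and $d\triangleright\rho_U$ determines $d$. So $\rho_U$ is a tensor epimorphism and $\rho_U^\vee$ is a tensor monomorphism.

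*The action.* Let $K=\bigoplus_{n\ge0}P^{\otimes n}$ be the tensor algebra, with $P$ primitive. It is a connected graded bimonoid, and hence a Hopf monoid.

Let $d\colon K\otimes U\to I$ be $1_I$ on $I\otimes I$, be $\tau_P$ on $P\otimes W$, and be zero on the other summands. Then $\psi=d\triangleright\rho_U$ is admissible. On $P^{\otimes n}\otimes A$ it is $1_A$ for $n=0$, it is $v=\tau_P\triangleright\delta$ for $n=1$, and it is zero for $n\ge2$.

Because $\tau_P\triangleright x=0$, the only component of $v$ that can be nonzero is $\tau_P\colon P\otimes W\to I$. Therefore
$$v(1\otimes v)=0,\qquad\omega v=0=v(1\otimes\omega).$$
So $\psi$ is a module structure that commutes with $\omega$, that is, an action.

*No factorization.* Let $\sigma=(1\otimes h)\rho_U\colon A\to A\otimes Q$ be an admissible comeasuring. The component $X\to M\otimes Q$ of the equation $(\omega\otimes1)\sigma=\sigma\omega$ reads
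$$(1_M\otimes hi_1)x=0.\tag{5.1}$$

Suppose that $\psi=\sigma^\vee(f\otimes1)$, and put $e=\mathrm{ev}_Q[f,1]$. Then $d\triangleright\rho_U=e[1,h]\triangleright\rho_U$, so $d=e[1,h]$.

Write the restriction of $e$ to $P\otimes Q$ as $\tau_P[1,g]$, with $g\colon Q\to W$. Restricting $d=e[1,h]$ to $P\otimes W$ gives $\tau_P=\tau_P[1,ghi_1]$, so $ghi_1=1_W$. Applying $1_M\otimes g$ to (5.1) yields $x=0$, a contradiction. ∎

Take $\sigma$ to be the universal morphism of $\mathcal A$, $\mathcal B$ or $\mathcal H$. Then (D1), (D2) and (D3) all fail for this datum, which proves the equivalences in Theorem C. The next example proves its last assertion.

**Example 5.2.** Let $k$ be a field, and let $\mathcal C$ be the category of linear maps $V_0\to V_1$, with the componentwise tensor product. It is abelian, locally presentable and symmetric closed, and its unit is $I=(k\xrightarrow{=}k)$.

It is complete, cocomplete, wellpowered and cowellpowered. The exactness properties in (F2) and their duals hold componentwise. Free monoids are tensor algebras, and cofree comonoids exist by local presentability (see [HLV, §2]). So (E) holds.

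For $P=(0\to k)$ we have $\mathcal C(V\otimes P,I)\cong\operatorname{Hom}_k(V_1,k)\cong\mathcal C(V,I)$, naturally in $V$. Thus $P^*\cong I$.

For $M=(k\to0)$ we have $M\otimes P=0$. So the map
$$k\cong\mathcal C(M,M\otimes P^*)\to\mathcal C(M\otimes P,M)=0$$
is not injective, and $M$ is not separated. ∎

## 6. Proof of Corollary D

**Cases 1 and 2.** By (F2) and (F3), condition (E) holds. Since $P^*$ is a subspace of the linear dual of $P$ over the ground field $k$, the linear map $M\otimes P^*\to\operatorname{Hom}_k(P,M)$ is injective. So every object is separated, even when $\alpha_M$ is not injective. Theorem B applies.

**Case 3.** Let $R$ be the ring. Coequalizers exist, and so do finite duals [PS]. The map $M\otimes P^*\to\operatorname{Hom}_R(P,M)$ is injective for free $M$, and hence for projective $M$. So all tensor powers of $A$ are separated. It remains to construct $\mathcal A$ and $\mathcal H$, for which the usual constructions work.

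Let $\mathbb T(U)$ be the tensor algebra, and let $\sigma\colon A\to A\otimes\mathbb T(U)$ be induced by $\rho_U$. For projective $M$, an element of $M\otimes Q$ vanishes exactly when it is killed by $\xi\otimes1$ for all $\xi\in M^*$. Hence $\mathcal A$ is the quotient of $\mathbb T(U)$ by the ideal generated by the images of the maps
$$(\xi\otimes1)\bigl((\omega\otimes1)\sigma^{(s(\omega))}-\sigma^{(t(\omega))}\omega\bigr),\qquad\omega\in\Omega,\ \ \xi\in(A^{\otimes t(\omega)})^*.$$
By (F1), $\mathcal B=\mathcal A$.

For $\mathcal H$ we use the Hopf envelope of Takeuchi and Manin [Tak], [Man]. Let $B_n=\mathcal B$ for even $n\ge0$ and $B_n=\mathcal B^{\mathrm{op,cop}}$ for odd $n$. The algebra coproduct $F$ of the $B_n$ is a bialgebra. The identity maps $B_n\to B_{n+1}$ define a map $T\colon F\to F$ that reverses both multiplication and comultiplication.

Put $a=\mu(T\otimes1)\Delta$ and $b=\mu(1\otimes T)\Delta$. Let $J$ be the ideal generated by the images of $a-u\varepsilon$ and $b-u\varepsilon$. We have $\varepsilon(J)=0$, and by Lemma 3.2 the comultiplication descends to $F/J$. Since $Ta=bT$ and $Tb=aT$, the map $T$ descends too, and it is an antipode of $F/J$.

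A bialgebra morphism $\varphi\colon\mathcal B\to L$ into a Hopf algebra extends uniquely to a Hopf algebra morphism $F/J\to L$, given by $S_L^n\varphi$ on $B_n$. So $\mathcal H=F/J$, and Theorem B applies. ∎

The last example shows that $\varkappa$ can fail to be monic for the universal coacting Hopf algebra itself, even when $A$ is free of rank two.

**Example 6.1.** Let $R=\mathbb Z/4$ and $A=Ra\oplus Rb$. Give $A$ two operations: the constant $a$, and the linear map $a\mapsto2a$, $b\mapsto0$. Let $U=Rg\oplus Rx$, with $g$ grouplike and $\Delta x=x\otimes g+g\otimes x$, and put
$$\rho_U(a)=a\otimes g,\qquad\rho_U(b)=b\otimes g+a\otimes x.$$
The comeasuring relations are $g=1$ and $2x=0$. So $\mathcal B=\mathcal H=R[x]/(2x)$, with $x$ primitive. By Corollary D, $\mathcal H^\circ$ is the universal acting Hopf algebra.

Let $C$ be the coalgebra with basis $d_0,d_1,d_2$ and $\Delta d_n=\sum_{i+j=n}d_i\otimes d_j$. Then $C^*=R[y]/(y^3)$. The algebra morphism $x\mapsto2y$ gives a coalgebra morphism $f\colon C\to\mathcal H^\circ$. Since $(2y)^n(d_2)=0$ for all $n\ge0$, we have $\varkappa_{\mathcal H}f(d_2)=0$.

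Because $2x=0$, we can write $\pi_{\mathcal H}(z\otimes x)=2\ell(z)$ for a linear map $\ell\colon\mathcal H^\circ\to\mathbb Z/2$. Then $\ell f(d_1)=1$ and $\ell f(d_0)=\ell f(d_2)=0$, so
$$(\ell\otimes\ell)\Delta f(d_2)=1\otimes1\ne0\quad\text{in }\mathbb Z/2\otimes_R\mathbb Z/2.$$
Hence $f(d_2)\neq0$, and $\varkappa_{\mathcal H}$ is not injective.

## References

- **[AGV]** A. L. Agore, A. S. Gordienko, J. Vercruysse, *Dualities for universal (co)acting Hopf monoids*, arXiv:2406.17684.
- **[AGV-L]** A. L. Agore, A. S. Gordienko, J. Vercruysse, *Lifting of locally initial objects and universal (co)acting Hopf algebras*, arXiv:2406.17677. Theorem numbers are as quoted in [AGV].
- **[AGV-V]** A. L. Agore, A. S. Gordienko, J. Vercruysse, *$V$-universal Hopf algebras (co)acting on $\Omega$-algebras*, Commun. Contemp. Math. (2023), 2150095; arXiv:2005.12954.
- **[AGM]** A. Ardizzoni, I. Goyvaerts, C. Menini, *Liftable pairs of functors and initial objects*, arXiv:1702.00224; *Pre-rigid monoidal categories*, arXiv:2201.03952.
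- **[GV]** I. Goyvaerts, J. Vercruysse, *On the duality of generalized Lie and Hopf algebras*, arXiv:1305.7447.
- **[HLV]** M. Hyland, I. López Franco, C. Vasilakopoulou, *Hopf measuring comonoids and enrichment*, arXiv:1509.07632.
- **[JS]** A. Joyal, R. Street, *Braided tensor categories*, Adv. Math. 102 (1993).
- **[Maj]** S. Majid, *Algebras and Hopf algebras in braided categories*, in: Advances in Hopf Algebras, Dekker, 1994.
- **[Man]** Yu. I. Manin, *Quantum Groups and Non-commutative Geometry*, CRM, Montréal, 1988.
- **[PS]** H.-E. Porst, R. Street, *Generalizations of the Sweedler dual*, arXiv:1510.01797.
- **[Tak]** M. Takeuchi, *Free Hopf algebras generated by coalgebras*, J. Math. Soc. Japan 23 (1971).
- **[Tam]** D. Tambara, *The coendomorphism bialgebra of an algebra*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 37 (1990).
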